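\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\allowdisplaybreaks

\title{A Short Proof that the Universal Askey--Wilson Algebra\\
Embeds in the Universal DAHA of Type $(C_1^\vee,C_1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a nonzero element of an arbitrary field, with $q^4\neq1$.
Terwilliger found an injective homomorphism $\psi$ from the universal Askey--Wilson algebra $\Delta_q$ to the universal double affine Hecke algebra $\hat H_q$ of type $(C_1^\vee,C_1)$.
He determined the images of the central elements $\alpha$, $\beta$, $\gamma$, $\Omega$, and showed that $\psi$ respects an action of the braid group $B_3$.
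We give a short, self-contained proof of these results in the same generality.
The existence of $\psi$ and the four images come from applying one linear map to a few elementary identities.
For injectivity we let $\hat H_q$ act by Mazzocco's $2\times2$ matrices over a quantum torus, and observe that the ordered monomials of $\Delta_q$ acquire distinct leading terms.
The proof needs neither the Diamond Lemma nor a basis for $\hat H_q$.
\end{abstract}

\section{Introduction}\label{S1}

Two algebras govern the Askey--Wilson polynomials.
One is Zhedanov's algebra ${\rm AW}(3)$~\cite{Zhe}.
The other is the double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$, due to Sahi~\cite{Sahi}.
Koornwinder~\cite{Koo1,Koo2} worked out the relationship between them.
Each algebra has a universal version, in which the parameters other than $q$ become central elements.
These are the universal Askey--Wilson algebra $\Delta_q$~\cite{uaw} and the universal DAHA $\hat H_q$~\cite{IT,Ter}.

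The main result of Terwilliger's paper~\cite{Ter} is that the assignments
\begin{gather*}
A\mapsto t_1t_0+(t_1t_0)^{-1},\qquad
B\mapsto t_3t_0+(t_3t_0)^{-1},\qquad
C\mapsto t_2t_0+(t_2t_0)^{-1}
\end{gather*}
define an injection $\psi:\Delta_q\to\hat H_q$, which respects the symmetries of the two algebras and has explicit values on the central elements $\alpha$, $\beta$, $\gamma$, $\Omega$.
The laborious parts are the image of the Casimir element $\Omega$ and the injectivity.
In~\cite{Ter} they occupy Sections 7--12, and rest on normal forms obtained from Bergman's Diamond Lemma.

Here we prove the whole result by a shorter route, which has two steps.
The first step uses the linear map $E(h)=t_0h-ht_0^{-1}$ on $\hat H_q$.
This map turns $t_1$, $t_3$, $t_2$ into the images of $A$, $B$, $C$, up to simple correction terms, and it is linear over the centralizer of $t_0$.
It therefore converts one-line identities among the $t_i$ into the Askey--Wilson relations and the formula for $\psi(\Omega)$.

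The second step uses a representation of $\hat H_q$ by $2\times2$ matrices over a quantum torus.
The matrices are those of Mazzocco~\cite{Maz1,Maz2}, and go back to Chekhov and Mazzocco~\cite{CM}.
After a twist by one braid automorphism, the upper left entries for $A$, $B$, $C$, $\alpha$, $\beta$, $\gamma$ have leading monomials
\begin{gather*}
x_1x_2,\qquad x_2x_3,\qquad x_1x_3,\qquad
x_1x_2x_3y_3,\qquad x_1x_2x_3y_1,\qquad x_1x_2x_3y_2.
\end{gather*}
The six exponent vectors are linearly independent, and this forces $\psi$ to be injective.

Throughout, $\mathbb F$ is a field of any characteristic and $q\in\mathbb F$ satisfies $q\neq0$, $q^4\neq1$.
In particular $q$ may be a root of unity.
Algebras are associative and unital over $\mathbb F$, and $\mathbb N=\{0,1,2,\ldots\}$.

Sections~\ref{S2} and~\ref{S3} recall the two algebras, and Section~\ref{S4} states the result as five theorems.
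The first step is carried out in Sections~\ref{S5}--\ref{S7} and the second in Sections~\ref{S8} and~\ref{S9}.
Section~\ref{S10} compares the argument with earlier work.

\section{The algebra $\Delta_q$}\label{S2}

\begin{Definition}[\cite{uaw}]
The \emph{universal Askey--Wilson algebra} $\Delta_q$ has generators $A$, $B$, $C$, subject to the condition that these commute with the elements $\alpha$, $\beta$, $\gamma$ given by
\begin{align}
A+\frac{qBC-q^{-1}CB}{q^2-q^{-2}}&=\frac{\alpha}{q+q^{-1}},\label{u1}\\
B+\frac{qCA-q^{-1}AC}{q^2-q^{-2}}&=\frac{\beta}{q+q^{-1}},\label{u2}\\
C+\frac{qAB-q^{-1}BA}{q^2-q^{-2}}&=\frac{\gamma}{q+q^{-1}}.\label{u3}
\end{align}
Its \emph{Casimir element} is
\begin{gather}\label{cas}
\Omega=q^{-1}ACB+q^{-2}A^2+q^{-2}B^2+q^2C^2-q^{-1}A\alpha-q^{-1}B\beta-qC\gamma.
\end{gather}
\end{Definition}

The next lemma is the only structural fact about $\Delta_q$ that we need.

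\begin{Lemma}\label{span}
The vector space $\Delta_q$ is spanned by
\begin{gather}\label{mon}
A^iB^jC^k\alpha^r\beta^s\gamma^t,\qquad i,j,k,r,s,t\in\mathbb N.
\end{gather}
\end{Lemma}

\begin{proof}
Treat polynomials in the central elements $\alpha$, $\beta$, $\gamma$ as coefficients.
By \eqref{u1}--\eqref{u3}, interchanging two adjacent letters of a word in $A$, $B$, $C$ multiplies it by a power of $q$, modulo shorter words.
Now use induction on the length.
\end{proof}

We recall some symmetries of $\Delta_q$, which are needed only to state Theorems~\ref{T2} and~\ref{T3}.
The braid group $B_3$ has the presentation $\langle\rho,\sigma\mid\rho^3=\sigma^2\rangle$.
By \cite[Theorem~3.1]{uaw} it acts on $\Delta_q$ by automorphisms, with
\begin{gather}\label{braidD}
\rho:(A,B,C)\mapsto(B,C,A),\qquad
\sigma:(A,B,C)\mapsto\Big(B,\,A,\,C+\frac{AB-BA}{q-q^{-1}}\Big).
\end{gather}
The assignment $(A,B,C)\mapsto(B,A,C)$ extends to an antiautomorphism $\dagger$ of $\Delta_q$, and also to an isomorphism $\xi:\Delta_q\to\Delta_{q^{-1}}$.
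Indeed, in both cases it interchanges the left-hand sides of \eqref{u1}, \eqref{u2} and preserves that of \eqref{u3}.

\section{The algebra $\hat H_q$}\label{S3}

\begin{Definition}[\cite{Ter}]
The \emph{universal DAHA} $\hat H_q$ has generators $t_i^{\pm1}$ $(0\le i\le3)$, subject to the conditions that $t_i^{-1}$ is inverse to $t_i$, that $T_i=t_i+t_i^{-1}$ is central, and that $t_0t_1t_2t_3=q^{-1}$.
We abbreviate
\begin{gather*}
\theta=q^{-1}t_0+qt_0^{-1}.
\end{gather*}
\end{Definition}

Conjugating the product relation gives
\begin{gather}\label{cyc}
t_0t_1t_2t_3=t_1t_2t_3t_0=t_2t_3t_0t_1=t_3t_0t_1t_2=q^{-1}.
\end{gather}

\begin{Lemma}[\cite{IT,Ter}]\label{symH}
The table below defines automorphisms $\rho$, $\sigma$ of $\hat H_q$, an antiautomorphism $\dagger$ of $\hat H_q$, and an isomorphism $\xi:\hat H_q\to\hat H_{q^{-1}}$.
We have $\rho^3=\sigma^2$, so $B_3$ acts on $\hat H_q$.
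\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & t_0&t_1&t_2&t_3\\ \hline
\rho & t_0&t_0^{-1}t_3t_0&t_1&t_2\\
\sigma & t_0&t_0^{-1}t_3t_0&t_1t_2t_1^{-1}&t_1\\
\dagger & t_0&t_3&t_2&t_1\\
\xi & t_0^{-1}&t_3^{-1}&t_2^{-1}&t_1^{-1}
\end{array}
\]
\end{Lemma}

\begin{proof}
Each row permutes the $T_i$, and respects the product relation by \eqref{cyc}.
Both $\rho^3$ and $\sigma^2$ agree with $h\mapsto t_0^{-1}ht_0$ on $t_0$, $t_1$, $t_3$, and hence everywhere.
The maps $\dagger$ and $\xi$ are inverted by the same formulas that define them.
\end{proof}

\section{How $\Delta_q$ embeds in $\hat H_q$}\label{S4}

The following five theorems make up the main result of~\cite{Ter}, where they carry the same numbers.

\begin{Theorem}\label{T1}
There is a unique algebra homomorphism $\psi:\Delta_q\to\hat H_q$ with
\begin{gather*}
\psi(A)=t_1t_0+(t_1t_0)^{-1},\qquad
\psi(B)=t_3t_0+(t_3t_0)^{-1},\qquad
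\psi(C)=t_2t_0+(t_2t_0)^{-1}.
\end{gather*}
It satisfies
\begin{gather*}
\psi(\alpha)=\theta T_1+T_2T_3,\qquad
\psi(\beta)=\theta T_3+T_1T_2,\qquad
\psi(\gamma)=\theta T_2+T_3T_1.
\end{gather*}
\end{Theorem}

\begin{Theorem}\label{T2}
We have $\psi\circ g=g\circ\psi$ for every $g\in B_3$.
\end{Theorem}

\begin{Theorem}\label{T3}
We have $\psi\circ\dagger=\dagger\circ\psi$ and $\psi\circ\xi=\xi\circ\psi$.
\end{Theorem}

\begin{Theorem}\label{T4}
We have $\psi(\Omega)=\omega$, where
\begin{gather*}
\omega=(q+q^{-1})^2-\theta^2-T_1^2-T_2^2-T_3^2-\theta T_1T_2T_3.
\end{gather*}
\end{Theorem}

\begin{Theorem}\label{T5}
The map $\psi$ is injective.
\end{Theorem}

\section{The linear map $E$}\label{S5}

\begin{Definition}
Let $K$ be the centralizer of $t_0$ in $\hat H_q$.
For $h\in\hat H_q$ and invertible $u\in\hat H_q$ put
\begin{gather*}
E(h)=t_0h-ht_0^{-1},\qquad [u]=ut_0+(ut_0)^{-1}.
\end{gather*}
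\end{Definition}

\begin{Lemma}\label{E}
The map $E$ has the following properties.
\begin{enumerate}
\item[(i)] For $h\in\hat H_q$ and $g\in K$ we have $E(h)\in K$ and $E(gh)=gE(h)$.
\item[(ii)] Suppose that $u$ is invertible and $U=u+u^{-1}$ is central. Then $[u]\in K$, and
\begin{gather}
E(u)=[u]-Ut_0^{-1},\qquad E(u^{-1})=Ut_0-[u],\label{Eu}\\
[u]=t_0u+(t_0u)^{-1}=[t_0ut_0^{-1}]=[t_0^{-1}ut_0].\label{conj}
\end{gather}
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $E(h)=t_0h+ht_0-T_0h$, the commutator of $t_0$ with $E(h)$ equals the commutator of $t_0^2-T_0t_0=-1$ with $h$, which is zero.
The second claim holds because $t_0g=gt_0$.

(ii) We have $[u]=ut_0+(T_0-t_0)(U-u)=E(u)+Ut_0^{-1}$, and this lies in $K$ by (i).
Also $E(u)+E(u^{-1})=E(U)=U(t_0-t_0^{-1})$.
This gives \eqref{Eu}.
For \eqref{conj}, conjugate $[u]\in K$ by $t_0^{\pm1}$.
\end{proof}

\begin{Definition}\label{elts}
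In $\hat H_q$ put
\begin{alignat*}{2}
a&=t_0t_1=q^{-1}t_3^{-1}t_2^{-1},\qquad& b&=t_0^{-1}t_3^{-1}=qt_1t_2,\\
v&=t_1t_2t_1^{-1},& w&=t_0vt_0^{-1}=t_3^{-1}t_2t_3,
\end{alignat*}
where the second expressions come from \eqref{cyc}.
Anticipating Theorem~\ref{T1}, we also write in $\hat H_q$
\begin{gather*}
A=[t_1],\qquad B=[t_3],\qquad C=[t_2],\qquad C'=[v]=[w],\\
\alpha=\theta T_1+T_2T_3,\qquad \beta=\theta T_3+T_1T_2,\qquad \gamma=\theta T_2+T_3T_1.
\end{gather*}
\end{Definition}

Note that $v+v^{-1}=w+w^{-1}=T_2$.
By Lemma~\ref{E} the elements $A$, $B$, $C$, $C'$ lie in $K$, so they commute with $\alpha$, $\beta$, $\gamma$.
The same lemma gives $A=a+a^{-1}$, $B=b+b^{-1}$ and
\begin{gather}\label{Eab}
E(1)=t_0-t_0^{-1},\qquad E(a)=t_0A-T_1,\qquad E(b)=T_3-t_0^{-1}B.
\end{gather}

\begin{Lemma}\label{act}
The maps of Lemma~\ref{symH} act on these elements as follows.
\[
\renewcommand{\arraystretch}{1.15}
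\begin{array}{c|ccc|ccc}
 &A&B&C&\alpha&\beta&\gamma\\ \hline
\rho&B&C&A&\beta&\gamma&\alpha\\
\sigma&B&A&C'&\beta&\alpha&\gamma\\
\dagger,\ \xi&B&A&C&\beta&\alpha&\gamma
\end{array}
\]
\end{Lemma}

\begin{proof}
The first three columns are read from Lemma~\ref{symH} and \eqref{conj}.
For the others, note that each map sends $\theta\mapsto\theta$.
Moreover $\rho$ sends $T_1\mapsto T_3\mapsto T_2\mapsto T_1$, while $\sigma$, $\dagger$, $\xi$ interchange $T_1$, $T_3$ and preserve $T_2$.
\end{proof}

\section{The proof of Theorems~\ref{T1}--\ref{T3}}\label{S6}

\begin{Proposition}
In $\hat H_q$ we have
\begin{gather}\label{sum}
AB+qC+q^{-1}C'=\gamma,\qquad BA+q^{-1}C+qC'=\gamma.
\end{gather}
\end{Proposition}

\begin{proof}
By Definition~\ref{elts} and \eqref{cyc},
\begin{align*}
At_3^{-1}&=a(T_3-t_3)+(t_3t_0t_1)^{-1}=T_3a-q^{-1}w^{-1}+qt_2,\\
Bt_1&=b(T_1-t_1^{-1})+t_3t_0t_1=T_1b-qv+q^{-1}t_2^{-1}.
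\end{align*}
Apply $E$, using Lemma~\ref{E} and \eqref{Eab}:
\begin{align*}
A(T_3t_0-B)&=T_3(t_0A-T_1)-q^{-1}(T_2t_0-C')+q(C-T_2t_0^{-1}),\\
B(A-T_1t_0^{-1})&=T_1(T_3-t_0^{-1}B)-q(C'-T_2t_0^{-1})+q^{-1}(T_2t_0-C).
\end{align*}
Cancelling $T_3t_0A$ in the first line and $T_1t_0^{-1}B$ in the second leaves \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Eliminating $C'$ from \eqref{sum} shows that \eqref{u3} holds in $\hat H_q$.
Applying $\rho$ and $\rho^2$ gives \eqref{u1} and \eqref{u2}.
Since $\alpha$, $\beta$, $\gamma$ commute with $A$, $B$, $C$ in $\hat H_q$, the homomorphism $\psi$ exists and has the stated values.
It is unique because $A$, $B$, $C$ generate $\Delta_q$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T3}]
Subtracting the two equations \eqref{sum} gives
\[
C'=C+\frac{AB-BA}{q-q^{-1}}.
\]
So by Lemma~\ref{act}, each of $\rho$, $\sigma$, $\dagger$, $\xi$ acts on $A$, $B$, $C$ by the same formulas in $\hat H_q$ as in $\Delta_q$.
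\end{proof}

\section{The proof of Theorem~\ref{T4}}\label{S7}

The equations \eqref{sum} describe weighted sums of $C$ and $C'$.
The Casimir element appears when we compute their product.

\begin{Proposition}
In $\hat H_q$ we have
\begin{gather}\label{prod}
C'C=q^2A^2+q^{-2}B^2-qA\alpha-q^{-1}B\beta-\omega.
\end{gather}
\end{Proposition}

\begin{proof}
Since $t_0v=wt_0$, we have $C'=t_0v+t_0^{-1}w^{-1}$.
Hence
\[
C't_2=t_0\,vt_2+T_2t_0^{-1}w^{-1}-t_0^{-1}\,w^{-1}t_2^{-1}.
\]
Apply $E$, using $E(t_2)=C-T_2t_0^{-1}$ and $E(w^{-1})=T_2t_0-C'$.
The terms $T_2t_0^{-1}C'$ cancel, and we get
\begin{gather}\label{half}
C'C=T_2^2+t_0E(vt_2)-t_0^{-1}E(w^{-1}t_2^{-1}).
\end{gather}
From $t_2^{\pm2}=T_2t_2^{\pm1}-1$, $b^2=Bb-1$ and $a^2=Aa-1$ we obtain
\begin{align*}
vt_2&=t_1t_2(T_1-t_1)t_2=(q^{-1}T_1T_2-q^{-2}B)\,b-T_1t_1+q^{-2},\\
w^{-1}t_2^{-1}&=t_3^{-1}t_2^{-1}(T_3-t_3^{-1})t_2^{-1}=(qT_2T_3-q^2A)\,a-T_3t_3^{-1}+q^2.
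\end{align*}
Therefore, by Lemma~\ref{E} and \eqref{Eab},
\begin{align*}
t_0E(vt_2)&=(q^{-2}B-q^{-1}T_1T_2)(B-T_3t_0)+T_1(T_1-t_0A)+q^{-2}(t_0^2-1),\\
-t_0^{-1}E(w^{-1}t_2^{-1})&=(q^2A-qT_2T_3)(A-T_1t_0^{-1})+T_3(T_3-t_0^{-1}B)+q^2(t_0^{-2}-1).
\end{align*}
Substitute these into \eqref{half}.
The quadratic terms in $A$, $B$ are $q^2A^2+q^{-2}B^2$.
The coefficient of $A$ is $-q\alpha$, and that of $B$ is $-q^{-1}\beta$.
What remains is
\[
T_1^2+T_2^2+T_3^2+\theta T_1T_2T_3+q^{-2}t_0^2+q^2t_0^{-2}-q^2-q^{-2}=-\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By \eqref{u1} we have $q^{-1}CB=qBC+(q^2-q^{-2})A-(q-q^{-1})\alpha$.
Thus \eqref{cas} can be written
\[
\Omega=q(AB+qC-\gamma)C+q^2A^2+q^{-2}B^2-qA\alpha-q^{-1}B\beta.
\]
By \eqref{sum}, $\psi$ sends the first term on the right to $-C'C$.
Now \eqref{prod} gives $\psi(\Omega)=\omega$.
\end{proof}

\section{A representation of $\hat H_q$ over a quantum torus}\label{S8}

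\begin{Definition}
Let $Q$ be the quantum torus over the polynomial ring $\mathbb F[y_1,y_2,y_3]$ with generators $x_1^{\pm1}$, $x_2^{\pm1}$, $x_3^{\pm1}$ and relations
\begin{gather*}
x_2x_1=q^2x_1x_2,\qquad x_3x_2=q^2x_2x_3,\qquad x_1x_3=q^2x_3x_1.
\end{gather*}
\end{Definition}

Thus $Q$ is an iterated skew Laurent polynomial ring in which the $y_i$ are central.
The \emph{monomials} $x_1^{n_1}x_2^{n_2}x_3^{n_3}y_1^{m_1}y_2^{m_2}y_3^{m_3}$ $(n_i\in\mathbb Z,\ m_i\in\mathbb N)$ form an $\mathbb F$-basis.
Up to a power of $q$, they multiply by adding exponents.
By the relations, the element
\begin{gather*}
z=qx_1x_2x_3=q^{-1}x_3x_2x_1
\end{gather*}
is central.
We grade $Q$ by $\deg x_i=1$ and $\deg y_i=0$.
The \emph{leading term} of a nonzero element is its nonzero homogeneous component of highest degree.

Up to normalization and a change of basis, the matrices below are those of \cite[Theorem~1.1]{Maz2}.
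We check directly that they work over $\mathbb F$.

\begin{Lemma}\label{rep}
There is an algebra homomorphism $\pi:\hat H_q\to{\rm Mat}_2(Q)$ that sends $t_1$, $t_2$, $t_3$ to
\begin{gather*}
M_1=\begin{pmatrix}y_1+x_1^{-1}&-x_1-y_1-x_1^{-1}\\ x_1^{-1}&-x_1^{-1}\end{pmatrix},\quad
M_2=\begin{pmatrix}x_2+y_2&-x_2\\ x_2+y_2+x_2^{-1}&-x_2\end{pmatrix},\quad
M_3=\begin{pmatrix}0&-x_3^{-1}\\ x_3&y_3\end{pmatrix}.
\end{gather*}
We have $\pi(T_i)=y_iI$ for $1\le i\le3$, and $\pi(t_0)$ is upper triangular with diagonal $(z^{-1},z)$.
\end{Lemma}

\begin{proof}
Each $M_i$ has commuting entries, trace $y_i$ and determinant $1$.
So it is invertible and $M_i+M_i^{-1}=y_iI$.
Next observe that
\begin{gather*}
M_3\binom10=\binom01x_3,\qquad M_2\binom01=-\binom11x_2,\qquad M_1\binom11=-\binom10x_1,\\
(0,1)M_1=x_1^{-1}(1,-1),\qquad (1,-1)M_2=-x_2^{-1}(1,0),\qquad (1,0)M_3=-x_3^{-1}(0,1).
\end{gather*}
These two lines give the first column and the second row of $M_1M_2M_3$.
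Hence, for some $f\in Q$,
\[
qM_1M_2M_3=\begin{pmatrix}z&f\\0&z^{-1}\end{pmatrix}.
\]
As $z$ is central, this matrix has inverse
\[
M_0=\begin{pmatrix}z^{-1}&-f\\0&z\end{pmatrix}.
\]
Then $M_0M_1M_2M_3=q^{-1}I$, and $M_0+M_0^{-1}=(z+z^{-1})I$ is central.
So $t_i\mapsto M_i$ respects all the defining relations of $\hat H_q$.
\end{proof}

\begin{Lemma}\label{chi}
For $h\in K$ let $\chi(h)$ be the $(1,1)$-entry of $\pi(h)$.
Then $\chi:K\to Q$ is an algebra homomorphism.
\end{Lemma}

\begin{proof}
Let $c$ be the $(2,1)$-entry of $\pi(h)$.
Comparing $(2,1)$-entries in $M_0\pi(h)=\pi(h)M_0$ gives $zc=cz^{-1}$.
If $c\neq0$, the two sides have leading terms of different degrees.
So $c=0$, and $\pi(K)$ consists of upper triangular matrices.
On such matrices the $(1,1)$-entry is multiplicative.
\end{proof}

\begin{Lemma}\label{lead}
The following table gives the leading term of $\chi(h)$ for six elements $h\in K$.
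\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|ccc}
h&B&A&C'&\beta&\alpha&\gamma\\ \hline
\text{leading term}&-qx_1x_2&-qx_2x_3&-qx_1x_3&qzy_3&qzy_1&qzy_2
\end{array}
\]
\end{Lemma}

\begin{proof}
The last three entries follow from $\chi(\theta)=qz+q^{-1}z^{-1}$ and $\chi(T_i)=y_i$ $(1\le i\le 3)$.

By \eqref{cyc} we have $b=qt_1t_2$, $a^{-1}=qt_2t_3$ and $(t_0v)^{-1}=qt_1t_3$.
Hence $B$, $A$, $C'$ are the elements
\begin{gather}\label{Gij}
qt_it_j+q^{-1}t_j^{-1}t_i^{-1}
\end{gather}
for $(i,j)=(1,2)$, $(2,3)$, $(1,3)$ respectively.
Modulo terms of degree at most $0$, we have $M_i\equiv N_ix_i$ and $M_i^{-1}=y_iI-M_i\equiv-N_ix_i$, where
\[
N_1=\begin{pmatrix}0&-1\\0&0\end{pmatrix},\qquad
N_2=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad
N_3=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
So $\pi$ sends \eqref{Gij} to $qN_iN_jx_ix_j+q^{-1}N_jN_ix_jx_i$ plus terms of degree at most $1$.
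For $i<j$ the $(1,1)$-entry of $N_iN_j$ is $-1$, and that of $N_jN_i$ is $0$.
\end{proof}

\section{The proof of Theorem~\ref{T5}}\label{S9}

\begin{proof}[Proof of Theorem~\ref{T5}]
By Lemma~\ref{act}, the map $\sigma\circ\psi$ sends $A$, $B$, $C$, $\alpha$, $\beta$, $\gamma$ to the six elements of $K$ in Lemma~\ref{lead}, in the order listed there.
So we have an algebra homomorphism
\[
\varphi=\chi\circ\sigma\circ\psi:\Delta_q\to Q,
\]
and the leading term of $\varphi(A^iB^jC^k\alpha^r\beta^s\gamma^t)$ is a nonzero scalar multiple of
\begin{gather}\label{top}
x_1^{\,i+k+n}\,x_2^{\,i+j+n}\,x_3^{\,j+k+n}\,y_1^s\,y_2^t\,y_3^r,\qquad n=r+s+t.
\end{gather}
This monomial determines $r$, $s$, $t$, then the integers $i+k$, $i+j$, $j+k$, and hence $i$, $j$, $k$.

Let $d\in\Delta_q$ be nonzero.
By Lemma~\ref{span}, $d$ is a linear combination, with nonzero coefficients, of elements \eqref{mon} with distinct exponents.
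Let $m$ be the largest degree among the corresponding monomials \eqref{top}.
The component of $\varphi(d)$ in degree $m$ is a nontrivial linear combination of distinct monomials of $Q$, so it is nonzero.
Therefore $\psi(d)\neq0$.
\end{proof}

The same argument shows that the elements \eqref{mon} are linearly independent.
So it also reproves the basis theorem \cite[Theorem~4.1]{uaw}.

\section{Discussion}\label{S10}

We first compare our proof with that of~\cite{Ter}, which is the only earlier proof of Theorems~\ref{T1}--\ref{T5} in full generality that we know.
There the Diamond Lemma is applied to $\Delta_q$, with three nontrivial overlap ambiguities, and to $\hat H_q$, with twenty.
Theorem~\ref{T4} is checked by combining seven $5\times5$ tables of coefficients in the resulting basis of $\hat H_q$.
Theorem~\ref{T5} is then deduced from Theorem~\ref{T4}, an algebraic independence lemma from an earlier paper, and a direct sum decomposition of a subspace of $\hat H_q$.
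Sections~\ref{S7}--\ref{S9} above replace all of this.
Moreover our proof of injectivity makes no use of the Casimir element.
The supplementary results of \cite[Sections 13--15]{Ter}, on the centralizer of $t_0$ and the center of $\hat H_q$, are neither used nor reproved here.

Several ingredients of the first step have appeared before.
The equations \eqref{sum}, and the passage from them to Theorems~\ref{T1}--\ref{T3}, come from Ito and Terwilliger \cite[Section~5]{IT} and from \cite[Section~6]{Ter}; only our derivation of \eqref{sum} differs.
The identity \eqref{conj} is essentially \cite[Lemma~3.8]{IT}.
The map $E$ occurs in \cite[Section~13]{Ter}, where it is used after the main theorems to determine $K$.
The pair \eqref{sum}, \eqref{prod} is a $q$-analog of the classical sum and product identities of Fricke and Vogt for traces in ${\rm SL}_2$.
It has a counterpart in the skein algebra of the four-holed sphere~\cite{BP}.
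The cubic relation in the DAHA with scalar parameters was obtained by Oblomkov~\cite{Obl} for $q=1$, and by Koornwinder~\cite{Koo1} for generic $q$.
What we add is the observation that $E$ produces these relations in a few lines, with no normal form.

In the second step, the representation is Mazzocco's~\cite{Maz1,Maz2}.
She works over $\mathbb C$ with $q$ not a root of unity, and obtains an embedding of the DAHA.
We do not need $\pi$ to be faithful.
The elements $\chi(A)$, $\chi(B)$, $\chi(C')$ are, up to conventions, the quantum geodesic functions of~\cite{CM}.
Comparing leading terms in shear coordinates is how Bonahon and Wong~\cite{BW} prove that their quantum trace is injective.
Huang~\cite{Hua} uses a filtration, together with Diamond Lemma bases, for the additive analog of Theorem~\ref{T5}.
What we add is that, after the twist by $\sigma$, the six elements $A$, $B$, $C$, $\alpha$, $\beta$, $\gamma$ have independent leading exponents.
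This is why the easy spanning statement of Lemma~\ref{span} suffices, over every field and at roots of unity.

\end{document}
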